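\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[Cohen--Macaulay binomial edge ideals]{An elementary approach to Cohen--Macaulay binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Ene, Herzog and Hibi: the classification of the closed graphs with Cohen--Macaulay binomial edge ideal, and the depth formula for block graphs. No earlier result on binomial edge ideals, determinantal rings or edge ideals is assumed.
\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a field, $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$ and $f_{ij}=x_iy_j-x_jy_i$. The binomial edge ideal $J_G$ of a simple graph $G$ on $[n]$, which goes back to \cite{HHHKR} and \cite{Oh}, is generated by the $f_{ij}$ with $\{i,j\}\in E(G)$. The main theorem of Ene, Herzog and Hibi \cite[Theorem 3.1]{EHH} concerns connected closed graphs. It says that $J_G$ is unmixed if and only if $J_G$, or its initial ideal, is Cohen--Macaulay, and that this happens exactly when consecutive maximal cliques share a single vertex. They also showed \cite[Theorem 1.1]{EHH} that $\depth S/J_G=n+c$ for a block graph with $c$ components, and determined when this ring is Cohen--Macaulay.

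The purpose of this note is to prove both theorems from textbook facts alone. The proof of the classification in \cite{EHH} has two substantial inputs. One is the description of all minimal primes of $J_G$ in \cite{HHHKR}. The other, which enters through \cite[Proposition 1.6]{HHHKR}, is the criterion of Herzog and Hibi \cite{HH05} for Cohen--Macaulay bipartite graphs. Later work gives more general results, from which parts of the two theorems follow. Rauf and Rinaldo \cite{RR} glue graphs at free vertices, using the minimal primes and the Gr\"obner basis of admissible paths. Bolognini, Macchia and Strazzanti characterize Cohen--Macaulayness by accessibility, first for chordal and traceable graphs \cite{BMS22} and recently for all graphs \cite{BMS26}. These papers also start from the minimal primes, and \cite{BMS26} uses generic initial ideals and the theorem of Conca and Varbaro on squarefree degenerations as well.

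In Section 1 we treat block graphs. The proof in \cite{EHH}, like its analogue for initial ideals in \cite{CDI}, splits the minimal primes into two groups and passes to three auxiliary graphs. We instead set one variable $x_u$ equal to zero. The generators involving $u$ become monomials, and the vertex $u$ can then be removed with the usual exact sequence for multiplication by a variable.

In Section 2 we reprove the two simple properties of closed graphs that we need. The classification is Theorem~\ref{classification} in Section 3, and from Section 1 it uses only the sequence (\ref{seq}). The main point is a height count, which replaces both the description of the minimal primes and the induction on cliques in \cite{EHH}. If two maximal cliques overlap too much, then a minor outside $J_G$ is annihilated modulo $J_G$ by $n$ explicit polynomials with coprime initial terms. This is impossible for an unmixed ideal of height at most $n-1$.

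Throughout, $<$ is the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$. We use Buchberger's criterion, the additivity of depth in tensor products of graded $K$-algebras, and the following facts about a graded ideal $I\subset S$, see \cite[Section 3.3]{HH}: one has $\height I=\height\ini_<(I)$, and if $\ini_<(I)$ is radical or Cohen--Macaulay, then so is $I$. An ideal is called \emph{unmixed} if its minimal primes have equal height. Asking this of all associated primes gives the same theorems, since that condition lies between ours and Cohen--Macaulayness.

\section{The depth of binomial edge ideals of block graphs}

Let $A$ be a standard graded $K$-algebra, $\fa\subset A$ a proper graded ideal and $y$ a new variable. The ring $B=A[y]/(y\fa)$ equals $A\oplus(A/\fa)y\oplus(A/\fa)y^2\oplus\cdots$. Hence there is an exact sequence of $A[y]$-modules
\begin{equation}\label{seq}
0\longrightarrow (A/\fa)[y](-1)\stackrel{y}{\longrightarrow} B\longrightarrow A\longrightarrow 0.
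\end{equation}

\begin{Lemma}\label{step}
If $\fa=0$ or $\depth A>\depth A/\fa$, then $\depth B=\depth A/\fa+1$.
\end{Lemma}

\begin{proof}
The first case is clear. In the second, the left term of (\ref{seq}) has depth $d=\depth A/\fa+1$ and the right term has depth at least $d$. The long exact sequence of $\Ext(K,-)$ gives $\depth B=d$.
\end{proof}

We write $N(u)$ for the set of neighbors of a vertex $u$, $G_W$ for the subgraph induced on $W$, and $G-u$ for the subgraph induced on the vertices other than $u$. A \emph{block graph} is a chordal graph in which distinct maximal cliques have at most one common vertex. The latter condition means that the common neighbors of two adjacent vertices are pairwise adjacent. Thus induced subgraphs of block graphs are block graphs.

\begin{Lemma}\label{delete}
Let $G$ be a connected block graph with at least two vertices, and let $F_1,\ldots,F_q$ be the maximal cliques containing a vertex $u$. Then $G-u$ has exactly $q$ components $H_1,\ldots,H_q$, and $F_i\setminus\{u\}$ is a single vertex or a maximal clique of $H_i$.
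\end{Lemma}

\begin{proof}
The cliques $F_i\setminus\{u\}$ partition $N(u)$, and each component of $G-u$ meets $N(u)$. Suppose that some path in $G-u$ joins two of these cliques, and take a shortest one among all such paths. It has no chord and no inner vertex in $N(u)$, so together with $u$ it forms an induced cycle. Since $G$ is chordal, this cycle is a triangle. It therefore lies in one $F_i$, a contradiction. Finally, if $F_i\setminus\{u\}$ has at least two vertices, then every clique containing it lies in $F_i$.
\end{proof}

The next lemma also follows from the prime decomposition of $J_G$ and \cite[Proposition 2.1]{RR}. We argue directly, viewing binomials as moves on monomials as in \cite{DES}.

\begin{Lemma}\label{regular}
Let $G$ be any graph and $v$ a vertex whose neighbors are pairwise adjacent. Then $x_v$ is a nonzerodivisor on $S/J_G$.
\end{Lemma}

\begin{proof}
A $K$-basis of $S/J_G$ is given by the classes of monomials under the moves which replace a factor $x_iy_j$ by $x_jy_i$, where $\{i,j\}\in E(G)$. Represent a monomial $m$ by placing at vertex $i$ a token marked $x$ for each factor $x_i$, and a token marked $y$ for each factor $y_i$. Let $W$ be the set of occupied vertices. The moves preserve the number of tokens at each vertex, and the number of marks $x$ on each component of $G_W$. These data determine the class of $m$. Indeed, exchanging the marks of two tokens at equal or adjacent vertices preserves the class, and by connectedness these transpositions generate all permutations of the tokens on a component.

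Since $N(v)$ is a clique, adding $v$ to $W$ does not merge two components of $G_W$. So the data of $x_vm$ determine those of $m$, and multiplication by $x_v$ maps the basis injectively into itself.
\end{proof}

For a graph $H$ and a set $U$ of its vertices we put
\[
R(H,U)=K[x_i,y_i : i\in V(H)]\big/\bigl(J_H+(x_u : u\in U)\bigr).
\]
For closed graphs, colon ideals of the kind implicit in the next proof were computed in \cite[Section 2]{EHH15}, in order to construct Koszul filtrations.

\begin{Proposition}\label{marked}
Let $G$ be a connected block graph with $n$ vertices. Then $\depth R(G,U)=n$ if $U$ is a single vertex or a maximal clique, and $\depth R(G,\emptyset)=n+1$.
\end{Proposition}

\begin{proof}
We prove both statements by induction on $n$. For $n=1$ the rings are $K[y_1]$ and $K[x_1,y_1]$. Let $n>1$, pick $u\in U$, and use the notation of Lemma~\ref{delete}, with $U=\{u\}$ or $U=F_1$. Set $A=R(G-u,U\setminus\{u\})$ and $\fa=(x_w : w\in N(u))A$. Since $f_{wu}\equiv x_wy_u$ modulo $x_u$, we have $R(G,U)=A[y_u]/(y_u\fa)$. Moreover,
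\[
A/\fa=\bigotimes_{i=1}^q R(H_i,F_i\setminus\{u\}),\qquad
A=R(H_1,U\setminus\{u\})\otimes\bigotimes_{i=2}^qR(H_i,\emptyset).
\]
The induction hypothesis applies to every factor, and gives $\depth A/\fa=n-1$. If $q=1$ and $U=F_1$, then $\fa=0$. Otherwise $A$ has a factor $R(H_i,\emptyset)$, so $\depth A\geq n$. In both cases $\depth R(G,U)=n$ by Lemma~\ref{step}.

Now let $v$ be a leaf of a spanning tree of $G$. Then $G-v$ is connected, so $N(v)$ is a clique by Lemma~\ref{delete}. Lemma~\ref{regular} yields $\depth R(G,\emptyset)=\depth R(G,\{v\})+1=n+1$.
\end{proof}

We can now deduce \cite[Theorem 1.1]{EHH}.

\begin{Theorem}\label{block}
If $G$ is a block graph on $[n]$ with $c$ components, then $\depth S/J_G=n+c$. Furthermore, the following are equivalent:
\begin{enumerate}
\item[(a)] $J_G$ is unmixed;
\item[(b)] $J_G$ is Cohen--Macaulay;
\item[(c)] no vertex lies in more than two maximal cliques.
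\end{enumerate}
\end{Theorem}

\begin{proof}
The depth formula follows from Proposition~\ref{marked}, applied to each component.

The zero set $X$ of $J_G$ over $\overline K$ consists of the $n$-tuples of vectors in $\overline K{}^2$ such that vectors at adjacent vertices are linearly dependent. Let $X_W\subset X$ be the locus where the nonzero vectors are exactly those indexed by $W$, and let $c(W)$ be the number of components of $G_W$. A point of $X_W$ amounts to a line for each component of $G_W$, and a nonzero vector on that line for each vertex of the component. Thus $\dim X_W=|W|+c(W)$, and we recover the formula of \cite{HHHKR},
\[
\dim S/J_G=\max\{|W|+c(W) : W\subset[n]\}.
\]

The set $X_{[n]}$ is open in $X$, so $X$ has an irreducible component of dimension $n+c$. Hence (a) gives $\dim S/J_G=n+c$, which is (b). The converse holds for every graded ideal.

It remains to see that (c) holds if and only if $|W|+c(W)\leq n+c$ for all $W$. If $u$ lies in $q\geq3$ maximal cliques, then $W=[n]\setminus\{u\}$ violates the inequality, because $c(W)=c-1+q$ by Lemma~\ref{delete}. If (c) holds, then in every induced subgraph the neighbors of a vertex are covered by two cliques. So each deletion of a vertex raises the number of components by at most one, and $c(W)\leq c+n-|W|$.
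\end{proof}

\section{Two properties of closed graphs}

A graph $G$ on $[n]$ is \emph{closed} with respect to its labeling if, for each vertex, the larger neighbors are pairwise adjacent, and so are the smaller neighbors. Both lemmas of this section are known, see \cite[Theorem 1.1, Proposition 1.4]{HHHKR} and \cite[Theorem 2.2]{EHH}. We include their proofs so that the whole argument is visible. We use the identities
\begin{equation}\label{syz}
x_pf_{i\ell}=x_if_{p\ell}+x_\ell f_{ip},\qquad
y_pf_{i\ell}=y_if_{p\ell}+y_\ell f_{ip}.
\end{equation}

\begin{Lemma}\label{initial}
If $G$ is closed, then $\ini_<(J_G)=(x_iy_j : i<j,\ \{i,j\}\in E(G))$. In particular, $J_G$ is radical and $\height J_G\leq n-1$.
\end{Lemma}

\begin{proof}
Two generators whose initial terms are not coprime have the form $f_{i\ell},f_{ip}$ or $f_{i\ell},f_{p\ell}$ with $i<p<\ell$. In either case $\{i,p,\ell\}$ is a clique, and by (\ref{syz}) the $S$-polynomial is $y_if_{p\ell}$ or $x_\ell f_{ip}$, a multiple of a generator. So Buchberger's criterion applies. The last assertion holds because $\ini_<(J_G)$ is squarefree and lies in $(x_1,\ldots,x_{n-1})$.
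\end{proof}

\begin{Lemma}\label{interval}
Let $G$ be closed and connected. Then $\{t,t+1\}\in E(G)$ for all $t<n$. If $\{i,\ell\}\in E(G)$ with $i<\ell$, then the interval $[i,\ell]$ is a clique.
\end{Lemma}

\begin{proof}
A shortest path is monotone, since by closedness an inner local maximum or minimum could be skipped. Hence a shortest path from $t$ to $t+1$ is an edge.

For the second claim let $\ell>i+1$. Closedness at $i$ and at $\ell$ gives the edges $\{i+1,\ell\}$ and $\{i,\ell-1\}$. By induction on $\ell-i$, both $[i+1,\ell]$ and $[i,\ell-1]$ are cliques. They contain every pair in $[i,\ell]$ except the edge $\{i,\ell\}$.
\end{proof}

\section{The classification for closed graphs}

An ordering $F_1,\ldots,F_r$ of the maximal cliques of a graph is a \emph{leaf order} if, for each $t>1$, one of the sets $F_s\cap F_t$ with $s<t$ contains all the others. The following is \cite[Theorem 3.1]{EHH}. We leave aside the case $n=1$, where $J_G=0$.

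\begin{Theorem}\label{classification}
For a connected graph $G$ on $[n]$, $n\geq2$, that is closed with respect to its labeling, the following are equivalent:
\begin{enumerate}
\item[(a)] $J_G$ is unmixed;
\item[(b)] $J_G$ is Cohen--Macaulay;
\item[(c)] $\ini_<(J_G)$ is Cohen--Macaulay;
\item[(d)] if $i<j<k$ and $\{i,j+1\},\{j,k+1\}\in E(G)$, then $\{i,k+1\}\in E(G)$;
\item[(e)] for some integers $1=a_1<\cdots<a_{r+1}=n$, the maximal cliques of $G$ are $[a_1,a_2],\ldots,[a_r,a_{r+1}]$, and this is a leaf order.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (d): Let $i,j,k$ be as in (d), and put $\ell=k+1$. By Lemma~\ref{interval}, both $j$ and $j+1$ are common neighbors of $i$ and $\ell$, and every $f_{t,t+1}$ lies in $J_G$. Hence (\ref{syz}) shows that $f_{i\ell}L\subset J_G$, where
\[
L=(x_j,\,y_j,\,x_{j+1},\,y_{j+1})+\bigl(f_{t,t+1} : t\in[n-1]\setminus\{j-1,j,j+1\}\bigr).
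\]
Since $2\leq j\leq n-2$, we have listed $4+(n-4)=n$ generators. Their initial terms, namely the four variables and the monomials $x_ty_{t+1}$, are pairwise coprime. So $\height L\geq n$.

By (a) and Lemma~\ref{initial}, every minimal prime of $J_G$ has height at most $n-1$. It cannot contain $L$, and therefore contains $f_{i\ell}$. As $J_G$ is radical, $f_{i\ell}\in J_G$. Thus $x_iy_\ell\in\ini_<(J_G)$, which means that $\{i,\ell\}\in E(G)$.

\smallskip
(d) $\Rightarrow$ (e): By Lemma~\ref{interval} the maximal cliques are intervals $F_t=[a_t,b_t]$ with $a_t<b_t$. None contains another, so we may number them such that $1=a_1<\cdots<a_r$ and $b_1<\cdots<b_r=n$. For $t<r$ the edge $\{b_t,b_t+1\}$ lies in some $F_s$ with $s>t$, whence $a_{t+1}\leq b_t$. If $a_{t+1}<b_t$, then (d) applies to the edges $\{a_t,b_t\}$ and $\{b_t-1,b_{t+1}\}$. Then $[a_t,b_{t+1}]$ is a clique, contrary to the maximality of $F_t$. So $b_t=a_{t+1}$. The order is a leaf order, because among its predecessors $F_{t+1}$ meets only $F_t$.

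\smallskip
(e) $\Rightarrow$ (c): For $1\leq m\leq n$ let
\[
B_m=K[x_1,\ldots,x_{m-1},y_2,\ldots,y_m]\big/(x_iy_j : i<j\leq m,\ \{i,j\}\in E(G)).
\]
Since $S/\ini_<(J_G)=B_n[x_n,y_1]$, it suffices to show that $B_m$ is Cohen--Macaulay of dimension $m-1$. This holds for $B_1=K$. Let $m>1$, choose $t$ with $a_t<m\leq a_{t+1}$, and write $a=a_t$. The smaller neighbors of $m$ are $a,\ldots,m-1$, so
\[
B_m=A[y_m]/(y_m\fa),\quad\text{where } A=B_{m-1}[x_{m-1}] \text{ and } \fa=(x_a,\ldots,x_{m-1})A.
\]
There is no edge $\{i,j\}$ with $i<a<j$, and hence $(A/\fa)[y_m]=B_a[y_{a+1},\ldots,y_m]$. By induction, both ends of the sequence (\ref{seq}) are Cohen--Macaulay of dimension $m-1$. Therefore so is $B_m$.

\smallskip
The implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) hold for every graded ideal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS22} D. Bolognini, A. Macchia, F. Strazzanti, \emph{Cohen--Macaulay binomial edge ideals and accessible graphs}, J. Algebraic Combin. \textbf{55} (2022), 1139--1170.

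\bibitem{BMS26} D. Bolognini, A. Macchia, F. Strazzanti, \emph{A combinatorial characterization of Cohen--Macaulay binomial edge ideals}, arXiv:2612.39710.

\bibitem{CDI} F. Chaudhry, A. Dokuyucu, R. Irfan, \emph{On the binomial edge ideals of block graphs}, An. \c{S}t. Univ. Ovidius Constan\c{t}a \textbf{24}(2) (2016), 149--158.

\bibitem{DES} P. Diaconis, D. Eisenbud, B. Sturmfels, \emph{Lattice walks and primary decomposition}, in: Mathematical Essays in Honor of Gian-Carlo Rota, Progr. Math. \textbf{161}, Birkh\"auser, 1998, 173--193.

\bibitem{EHH} V. Ene, J. Herzog, T. Hibi, \emph{Cohen--Macaulay binomial edge ideals}, Nagoya Math. J. \textbf{204} (2011), 57--68.

\bibitem{EHH15} V. Ene, J. Herzog, T. Hibi, \emph{Linear flags and Koszul filtrations}, Kyoto J. Math. \textbf{55} (2015), no. 3; arXiv:1312.2190.

\bibitem{HH05} J. Herzog, T. Hibi, \emph{Distributive lattices, bipartite graphs and Alexander duality}, J. Algebraic Combin. \textbf{22} (2005), 289--302.

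\bibitem{HH} J. Herzog, T. Hibi, \emph{Monomial Ideals}, Graduate Texts in Mathematics \textbf{260}, Springer, 2011.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. Appl. Math. \textbf{45} (2010), 317--333.

\bibitem{Oh} M. Ohtani, \emph{Graphs and ideals generated by some $2$-minors}, Comm. Algebra \textbf{39} (2011), 905--917.

\bibitem{RR} A. Rauf, G. Rinaldo, \emph{Construction of Cohen--Macaulay binomial edge ideals}, Comm. Algebra \textbf{42} (2014), 238--252.

\bibitem{MS} F. Mohammadi, L. Sharifan, \emph{Hilbert function of binomial edge ideals}, Comm. Algebra \textbf{42} (2014), 688--703.

\end{thebibliography}

\medskip
\noindent\emph{Note on the ideal $L$.} The full colon ideal $J_G:f_{i\ell}$ of a non-edge was computed by Mohammadi and Sharifan \cite{MS}. The inclusion $L\subset J_G:f_{i\ell}$, obtained from (\ref{syz}) in the proof of Theorem~\ref{classification}, is a special case of the easy half of their result.

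\end{document}
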